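\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Hs}{{\mathcal H}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\set}[2]{ \left\{ #1 \ \left| \ #2 \right. \right\} }

\title{A direct proof of Gressman's theorem on multilinear determinant functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Gressman \cite{gressman2011} showed that $L^p$-estimates for multilinear functionals with determinant kernels are equivalent to an Oberlin-type bound for the measure of ellipsoids. This paper gives a short, self-contained proof of the full theorem. Once the vertices of a small simplex are suitably ordered, one of them is confined to a small ellipsoid determined by the others. Integrating over that vertex gives a single sublevel set estimate, from which both the forward and the reverse inequalities are read off. No induction, bootstrapping, dyadic decomposition or interpolation is needed.
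\end{abstract}

\section{Introduction}

Fix a real separable Hilbert space $\Hs$ and an integer $k$ with $1 \leq k \leq \dim \Hs$. Write $\det(y_1,\ldots,y_{k+1})$ for the $k$-dimensional volume of the parallelepiped spanned by the vectors $y_i - y_{k+1}$, that is, the square root of their Gram determinant. This is a symmetric function of the $k+1$ points. A nonnegative, $\sigma$-finite Borel measure $\mu$ on $\Hs$ is \emph{$k$-admissible} if it vanishes on every affine subspace of dimension $k-1$. For such $\mu$, Fubini's theorem shows that $\det > 0$ almost everywhere with respect to $\mu^{k+1}$. The objects of interest are the functionals
\begin{equation}
T^{\beta}_{\mu,k}(f_1,\ldots,f_{k+1}) := \int_{\Hs^{k+1}} \det(y_1,\ldots,y_{k+1})^{\beta} \prod_{i=1}^{k+1} f_i(y_i) \, d\mu^{k+1}(y), \qquad \beta \in \R. \label{functional}
\end{equation}

When $k=1$, estimates for \eqref{functional} are Hardy--Littlewood--Sobolev inequalities and their reverses. Higher values of $k$ occur in Fourier restriction to curves \cite{christ1985}. Lebesgue measure was treated by Christ \cite{christ1984}, and a variant on the sphere by Drury \cite{drury1988}. For general measures, the relevant hypothesis is a curvature condition of the kind used by D.~Oberlin \cite{oberlin2000} and by Bak, Oberlin, and Seeger \cite{bos2008}.

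To state that condition, take a point $x_0 \in \Hs$, an orthonormal basis $\{\omega_n\}$ and lengths $\ell_n \in [0,\infty]$. These determine an \emph{ellipsoid} and its \emph{$k$-content},
\[ B = \set{x \in \Hs}{\sum_n \frac{\langle x - x_0,\omega_n \rangle^2}{\ell_n^2} \leq 1}, \qquad |B|_k := \sup_{n_1 < \cdots < n_k} \ell_{n_1} \cdots \ell_{n_k}, \]
with the conventions $0/0 = 0$ and $0 \cdot \infty = 0$. The ellipsoid is \emph{centered} if $x_0 = 0$. Dilating $B$ by $a > 0$ multiplies $|B|_k$ by $a^k$. The curvature condition with exponent $\alpha > 0$ asks for a constant $C_\alpha \in (0,\infty)$ such that
\begin{equation}
\mu(B) \leq C_\alpha |B|_k^\alpha \quad \mbox{for every ellipsoid } B. \label{curved}
\end{equation}
The result to be proved is the main theorem of \cite{gressman2011}.

\begin{theorem}[Gressman] \label{main}
Let $\mu$ be $k$-admissible and let $\alpha > 0$. Each of the following conditions implies all the others.
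\begin{enumerate}
\item The measure $\mu$ satisfies \eqref{curved} for some $C_\alpha$.
\item Whenever $0 < \gamma < \alpha$ and $p_1,\ldots,p_{k+1} \in [1,\infty]$ obey $\sum_i (1 - \frac{1}{p_i}) = \frac{\gamma}{\alpha}$ and $\max_i (1 - \frac{1}{p_i}) < \frac{\gamma}{k\alpha}$, there is a $C < \infty$ such that, for all $f_i \in L^{p_i}(\mu)$,
\begin{equation}
\left| T^{-\gamma}_{\mu,k}(f_1,\ldots,f_{k+1}) \right| \leq C \prod_{i=1}^{k+1} \|f_i\|_{L^{p_i}(\mu)}. \label{forward}
\end{equation}
\item There are $\gamma > 0$, $C < \infty$ and $p_i \in [1,\infty]$ with $\sum_i (1 - \frac{1}{p_i}) = \frac{\gamma}{\alpha}$ such that \eqref{forward} is true for characteristic functions.
\item Whenever $\gamma > 0$ and $p_1,\ldots,p_{k+1} \in (0,1]$ obey $\sum_i (\frac{1}{p_i} - 1) = \frac{\gamma}{\alpha}$ and $\max_i (\frac{1}{p_i} - 1) < \frac{\gamma}{k\alpha}$, there is a $c > 0$ such that, for all measurable $f_i$,
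\begin{equation}
T^{\gamma}_{\mu,k}(|f_1|,\ldots,|f_{k+1}|) \geq c \prod_{i=1}^{k+1} \|f_i\|_{L^{p_i}(\mu)}. \label{reverse}
\end{equation}
\item There are $\gamma > 0$, $c > 0$ and $p_i \in (0,1]$ with $\sum_i (\frac{1}{p_i} - 1) = \frac{\gamma}{\alpha}$ such that \eqref{reverse} is true for characteristic functions.
\end{enumerate}
\end{theorem}

The difficulty lies in deducing conditions 2 and 4 from \eqref{curved}. In \cite{gressman2011}, a sublevel set estimate for one probability measure is obtained by induction on $k$, with a bootstrapping argument inside the inductive step. It is then extended to $k$ different measures and summed dyadically to give a restricted weak-type inequality, and multilinear interpolation in the manner of Christ \cite{christ1985} supplies the passage to general functions.

The proof in section \ref{proofsec} replaces all of these stages by one application of Fubini's theorem. The functions $|f_i|^{p_i}$ are regarded as probability densities. The vertex of largest density serves as the origin, the edges leaving it are rescaled by powers of the densities, and the rescaled edges are put in greedy order. The last edge then lies in an ellipsoid determined by the earlier ones, and \eqref{curved} applies directly. Section \ref{connectsec}, which is not needed for theorem \ref{main}, recovers some related results. Three comments are in order first.
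\begin{enumerate}
\item The constants are explicit and independent of $\dim \Hs$: with $K$ as in \eqref{sublevel} below, $C = \frac{\alpha}{\alpha - \gamma} K^{\gamma/\alpha}$ and $c = \frac{\alpha}{\alpha+\gamma} K^{-\gamma/\alpha}$. The two strict inequalities in condition 2 are each used to make one elementary integral converge.
\item Several ingredients are borrowed. The greedy order is the column pivoting of Businger and Golub \cite{bg1965}. Arguing that some vector must be exceptional and then freezing the others is familiar from random matrix theory \cite{rv2008}. Gressman \cite[Corollary 1]{gressman2011} already dilates the variables separately, by constants; here the dilations vary from point to point. The layer-cake step is in the spirit of the proof of the Hardy--Littlewood--Sobolev inequality in Lieb and Loss \cite[Section 4.3]{ll2001}. The converse implications follow \cite{gressman2011}, with the Cauchy--Binet formula shortening the computation. What appears to be new is the use of the ordering in proposition \ref{greedy} and the resulting theorem \ref{sublevelthm}.
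\item The closest later work known to us is as follows. Gressman \cite[Theorem 2]{gressman2022} uses convex geometry to compare integrals and suprema of polynomial kernels on $\R^n$. This gives another route to lower bounds like \eqref{reverse} when all the $f_i$ are the same characteristic function, but it does not address \eqref{forward}. Chen \cite{chen2016} proves a supremum analogue of \eqref{reverse}, taking the sublevel set estimate of \cite{gressman2011} as an input. For $k=1$ and Lebesgue measure, Chen and Sun \cite{cs2017} derive the forward and reverse inequalities from estimates for weak norms.
\end{enumerate}

\section{Proof of the equivalence} \label{proofsec}

Given linearly independent $v_1,\ldots,v_k \in \Hs$, let $V_i$ be the span of $v_1,\ldots,v_i$, with $V_0 = \{0\}$, and let $r_i := \dist(v_i,V_{i-1})$. Then
\begin{equation}
\det(0,v_1,\ldots,v_k) = r_1 \cdots r_k. \label{heights}
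\end{equation}
Call $(v_1,\ldots,v_k)$ \emph{greedy} if it is linearly independent and
\[ \dist(v_j,V_{i-1}) \leq r_i \quad \mbox{whenever } i < j. \]
Every independent $k$-tuple has a greedy rearrangement: at each step, choose a remaining vector farthest from the span of those already chosen. The heights of a greedy tuple are nonincreasing, since $r_{i+1} \leq \dist(v_{i+1},V_{i-1}) \leq r_i$. The geometric content of the proof is the following observation.

\begin{proposition} \label{greedy}
Fix $v_1,\ldots,v_{k-1} \in \Hs$ and $\delta > 0$. Let $X$ be the set of all $x \in \Hs$ such that $(v_1,\ldots,v_{k-1},x)$ is greedy and $\det(0,v_1,\ldots,v_{k-1},x) \leq \delta$. Then $X$ lies in a centered ellipsoid $B$ with $|B|_k \leq k^{k/2} \delta$.
\end{proposition}
\begin{proof}
Assume $X$ is nonempty, and put $\rho := \sup_{x \in X} \dist(x,V_{k-1})$. The heights $r_1,\ldots,r_{k-1}$ do not depend on $x$, so monotonicity and \eqref{heights} give
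\[ r_1 \geq \cdots \geq r_{k-1} \geq \rho > 0 \quad \mbox{and} \quad r_1 \cdots r_{k-1} \rho \leq \delta. \]
Apply the Gram--Schmidt process to $v_1,\ldots,v_{k-1}$ and extend the result to an orthonormal basis $\{\omega_n\}$. If $x \in X$ and $n < k$, then $|\langle x,\omega_n \rangle| \leq \dist(x,V_{n-1}) \leq r_n$, because $\omega_n \perp V_{n-1}$. Also $\sum_{n \geq k} \langle x,\omega_n \rangle^2 = \dist(x,V_{k-1})^2 \leq \rho^2$. Therefore
\[ \sum_{n<k} \frac{\langle x,\omega_n \rangle^2}{k r_n^2} + \sum_{n \geq k} \frac{\langle x,\omega_n \rangle^2}{k \rho^2} \leq 1. \]
This inequality defines a centered ellipsoid with nonincreasing lengths, whose $k$-content is thus $k^{k/2} r_1 \cdots r_{k-1} \rho \leq k^{k/2} \delta$.
\end{proof}

The next step is a sublevel set estimate in which the functions themselves appear as weights on the determinant.

\begin{theorem} \label{sublevelthm}
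Let $\mu$ be $k$-admissible and satisfy \eqref{curved}. For $i = 1,\ldots,k+1$, let $g_i : \Hs \to [0,\infty)$ be Borel with $\int g_i \, d\mu = 1$, and let $w_i \in [0,\frac{1}{k})$ with $\sum_i w_i = 1$. On $\Hs^{k+1}$ define
\[ d\Prob(y) := \prod_{i=1}^{k+1} g_i(y_i) \, d\mu(y_i), \qquad Z(y) := \det(y_1,\ldots,y_{k+1})^\alpha \prod_{i=1}^{k+1} g_i(y_i)^{w_i}. \]
Then for every $\lambda > 0$,
\begin{equation}
\Prob(Z \leq \lambda) \leq K \lambda, \quad \mbox{where} \quad K := k! \, k^{k\alpha/2} C_\alpha \sum_{i=1}^{k+1} \frac{1}{1 - k w_i}. \label{sublevel}
\end{equation}
\end{theorem}
\begin{proof}
Discard the $\Prob$-null set on which the determinant or some $g_i(y_i)$ vanishes. At the remaining points, put
\[ G := g_{k+1}(y_{k+1}), \qquad v_i := \left( \frac{g_i(y_i)}{G} \right)^{w_i/\alpha} (y_i - y_{k+1}) \quad (1 \leq i \leq k). \]
Since $\sum_i w_i = 1$,
\begin{equation}
Z = G \det(0,v_1,\ldots,v_k)^\alpha. \label{rescale}
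\end{equation}
Let $\Omega$ be the Borel set on which
\[ Z \leq \lambda, \qquad g_i(y_i) \leq G \mbox{ for all } i, \qquad (v_1,\ldots,v_k) \mbox{ is greedy}. \]
Relabelling the triples $(y_i,g_i,w_i)$ does not change $Z$, and any point with $Z \leq \lambda$ meets these conditions after some relabelling. Indeed, first move an index with the largest value of $g_i(y_i)$ to position $k+1$. Permuting the other $k$ indices then merely permutes the $v_i$, so they can be put in greedy order. Thus $\{Z \leq \lambda\}$ is covered by the $(k+1)!$ relabelled versions of $\Omega$. Each index occupies position $k$ in $k!$ of them, so it suffices to prove that
\begin{equation}
\Prob(\Omega) \leq \frac{k^{k\alpha/2} C_\alpha \lambda}{1 - k w_k}. \label{onepiece}
\end{equation}

Freeze every variable except $y_k$, and suppose that the section $S := \{y_k \mid y \in \Omega\}$ is nonempty. Note that $G$ and $v_1,\ldots,v_{k-1}$ are now fixed. By \eqref{rescale} and proposition \ref{greedy} with $\delta = (\lambda/G)^{1/\alpha}$, there is a centered ellipsoid $B$ with $|B|_k^\alpha \leq k^{k\alpha/2} \lambda / G$ such that $v_k \in B$ for all $y_k \in S$. If in addition $g_k(y_k) > tG$ for some $t > 0$, then
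\[ y_k = y_{k+1} + \left( \frac{G}{g_k(y_k)} \right)^{w_k/\alpha} v_k \in y_{k+1} + t^{-w_k/\alpha} B. \]
By \eqref{curved}, the ellipsoid on the right has measure at most $C_\alpha t^{-k w_k} |B|_k^\alpha$. As $g_k \leq G$ on $S$, it follows that
\begin{align*}
\int_S g_k \, d\mu & = G \int_0^1 \mu( S \cap \{ g_k > tG \} ) \, dt \\
& \leq C_\alpha G |B|_k^\alpha \int_0^1 t^{-k w_k} \, dt \leq \frac{k^{k\alpha/2} C_\alpha \lambda}{1 - k w_k}.
\end{align*}
Integrating this bound in the frozen variables, against the probability measures $g_i \, d\mu$, gives \eqref{onepiece}.
\end{proof}

The two sides of theorem \ref{main} now correspond to the negative and positive moments of $Z$.

\begin{proof}[Proof of theorem \ref{main}]
\emph{Condition 1 implies conditions 2 and 4.} Put $s := -\gamma/\alpha \in (-1,0)$ in the first case and $s := \gamma/\alpha > 0$ in the second. In both cases the hypotheses on the exponents say that
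\[ \frac{1}{p_i} = 1 + s w_i, \quad \mbox{with } 0 \leq w_i < \frac{1}{k} \mbox{ and } \sum_{i=1}^{k+1} w_i = 1. \]
In particular each $p_i$ is finite. Both inequalities are trivial if some $f_i$ vanishes almost everywhere, and infinite norms in \eqref{reverse} are handled by truncation, $\sigma$-finiteness and monotone convergence. One may therefore take each $f_i$ to be finite, Borel and of norm $1$. Let $g_i := |f_i|^{p_i}$, so that $|f_i| = g_i^{1 + s w_i}$. Then
\[ T^{s\alpha}_{\mu,k}(|f_1|,\ldots,|f_{k+1}|) = \int Z^s \, d\Prob = \int_0^\infty \Prob(Z^s > u) \, du. \]
If $-1 < s < 0$, theorem \ref{sublevelthm} bounds this from above by
\[ \int_0^\infty \min \{ 1, K u^{1/s} \} \, du = \frac{K^{-s}}{1+s}, \]
which proves \eqref{forward}. If $s > 0$, it gives the lower bound
\[ \int_0^\infty \max \{ 0, 1 - K u^{1/s} \} \, du = \frac{K^{-s}}{1+s}, \]
which proves \eqref{reverse}.

\emph{Conditions 2 and 4 imply conditions 3 and 5, respectively.} Take $\gamma = \alpha/2$ and equal exponents, that is, $w_i = \frac{1}{k+1}$.

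\emph{Each of conditions 3 and 5 implies condition 1.} Let $B$ be an ellipsoid. If $|B|_k = \infty$, there is nothing to prove. If $|B|_k = 0$, then fewer than $k$ lengths are nonzero, and $\mu(B) = 0$ by admissibility. In the remaining case all the lengths are finite. For $y_1,\ldots,y_{k+1} \in B$ one can then write $\langle y_i - y_{k+1},\omega_n \rangle = \ell_n u_{i,n}$, where each $u_i = (u_{i,n})_n$ has $\ell^2$-norm at most $2$. For a set $I$ of $k$ indices, let $m_I$ be the corresponding $k \times k$ minor of the matrix $(u_{i,n})$. Two applications of the Cauchy--Binet formula (which extends to $\ell^2$ by truncating coordinates), followed by \eqref{heights}, give
\[ \det(y_1,\ldots,y_{k+1})^2 = \sum_I m_I^2 \prod_{n \in I} \ell_n^2 \leq |B|_k^2 \det(0,u_1,\ldots,u_k)^2 \leq 4^k |B|_k^2. \]
So $\det \leq D := 2^k |B|_k$ on $B^{k+1}$. Now take every $f_i$ to be $\chi_E$, where $E \subset B$ and $0 < \mu(E) < \infty$. Conditions 3 and 5 yield, respectively,
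\[ D^{-\gamma} \mu(E)^{k+1} \leq C \mu(E)^{k+1-\gamma/\alpha} \quad \mbox{and} \quad c \, \mu(E)^{k+1+\gamma/\alpha} \leq D^{\gamma} \mu(E)^{k+1}. \]
Either inequality bounds $\mu(E)$ by a fixed multiple of $|B|_k^\alpha$. Since $\mu$ is $\sigma$-finite, the same bound holds for $\mu(B)$.
\end{proof}

\section{Connections to earlier results} \label{connectsec}

The proof above bypasses the sublevel set estimates of \cite[Theorem 2 and Corollary 1]{gressman2011}, which concern arbitrary probability measures and are of independent interest. They too follow at once from proposition \ref{greedy}.

\begin{proposition} \label{pinned}
Let $\mu_1,\ldots,\mu_k$ be Borel probability measures on $\Hs$, and let $\epsilon, a_1,\ldots,a_k$ be positive numbers. Suppose that $|B|_k \geq a_i^k$ for every centered ellipsoid $B$ with $\mu_i(B) \geq \epsilon$. Then
\[ (\mu_1 \times \cdots \times \mu_k) \set{y \in \Hs^k}{0 < \det(0,y_1,\ldots,y_k) < k^{-k/2} a_1 \cdots a_k} \leq k! \, \epsilon. \]
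\end{proposition}
\begin{proof}
Fix $0 < \delta < k^{-k/2}$ and put $v_i := y_i / a_i$. Consider the set where $(v_1,\ldots,v_k)$ is greedy and $\det(0,v_1,\ldots,v_k) \leq \delta$. With $y_1,\ldots,y_{k-1}$ frozen, proposition \ref{greedy} confines $y_k$ to a centered ellipsoid of $k$-content less than $a_k^k$. By Fubini's theorem, the set has measure at most $\epsilon$. Sum over the $k!$ orderings and let $\delta$ increase to $k^{-k/2}$.
\end{proof}

For equal measures, the constants $k^{-k/2}$ and $k!$ take the place of $2^{-(k-1)(k+2)/2}$ and $4^{k-1} k!$ in \cite{gressman2011}. Next suppose that a $k$-admissible $\mu$ satisfies \eqref{curved} for centered ellipsoids only, and that $0 < \mu(E_i) < \infty$. Let $\mu_i$ be the normalized restriction of $\mu$ to $E_i$, and let $a_i^{k\alpha} := \epsilon \mu(E_i) / C_\alpha$. Choosing $\epsilon$ so that $k^{-k/2} a_1 \cdots a_k = \delta$ turns proposition \ref{pinned} into
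\[ \mu^k \set{y \in E_1 \times \cdots \times E_k}{\det(0,y_1,\ldots,y_k) < \delta} \leq k! \, k^{k\alpha/2} C_\alpha \delta^\alpha \prod_{i=1}^k \mu(E_i)^{1 - \frac{1}{k}}. \]
This is the estimate behind the restricted weak-type inequalities of \cite[Theorem 3]{gressman2011}.

Finally, theorem \ref{sublevelthm} contains the inequality of Chen \cite[Theorem 3.1(a)]{chen2016} and extends it to infinite dimensions.

\begin{proposition}
Let $\mu$ be $k$-admissible and satisfy \eqref{curved}. Suppose that $\gamma > 0$ and $p_i \in (0,\infty)$ obey $\sum_i \frac{1}{p_i} = \frac{\gamma}{\alpha}$ and $\max_i \frac{1}{p_i} < \frac{\gamma}{k\alpha}$, and define $K$ by \eqref{sublevel} with $w_i := \frac{\alpha}{\gamma p_i}$. Then for all $f_i \in L^{p_i}(\mu)$,
\[ \prod_{i=1}^{k+1} \|f_i\|_{L^{p_i}(\mu)} \leq K^{\gamma/\alpha} \operatorname*{ess\,sup}_{y \in \Hs^{k+1}} \ \det(y_1,\ldots,y_{k+1})^\gamma \prod_{i=1}^{k+1} |f_i(y_i)|. \]
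\end{proposition}
\begin{proof}
Normalize each $f_i$ to have norm $1$ and put $g_i := |f_i|^{p_i}$. The function under the supremum is then $Z^{\gamma/\alpha}$. By \eqref{sublevel}, the set $\{Z > \lambda\}$ has positive measure for every $\lambda < 1/K$.
\end{proof}

\end{document}
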